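\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Divergence of the quenched chiral condensate]{Divergence of the
chiral condensate of the quenched instanton gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Dirac operator of the free instanton gas is the chiral random matrix
  of overlaps between two independent Poisson processes in $\R^d$. For
  Gaussian overlaps, $d\le4$ and every density, we prove that its condensate
  diverges in the chiral limit. In four dimensions it grows at least like a
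  negative power of the quark mass. If the overlaps carry random phases and
  the gas is not too dilute, our lower bound has the exponent
  $\delta/(1+\delta)$ of quenched chiral perturbation theory. For $d\le3$
  the integrated spectral density at $\lambda$ is at least a power of
  $1/|\log\lambda|$. This last result extends to every exponentially
  decaying overlap function, for almost every value of a constant axial
  background field.
\end{abstract}

\maketitle

By the Banks--Casher relation \cite{BC}, the chiral condensate of a gauge
theory at small quark mass $m$ measures the density of Dirac eigenvalues at
zero. In the quenched theory, where the quarks do not act back on the gauge
field, this density is believed to be infinite. Quenched chiral perturbation
theory \cite{BG,S1} produces anomalous logarithms of $m$, and Sharpe
\cite{S1,S2} summed them to the prediction that the condensate grows like
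$m^{-\delta/(1+\delta)}$, with $\delta$ proportional to the topological
susceptibility.

Since the early 1990s the question has been studied in the instanton gas,
where the Dirac operator is restricted to the zero modes of randomly placed
instantons and anti-instantons; see the review \cite{SS}. Shuryak and
Verbaarschot \cite{SV} observed a spectral peak at zero. Osborn and
Verbaarschot \cite{OV} found their data consistent with a logarithmic
divergence, which mean-field theory misses. Sharan and Teper \cite{ST} found
a power divergence that becomes too weak to detect at high density. At high
temperature the gas is effectively three-dimensional. A peak was seen there
in lattice simulations \cite{EHKN}, and Alexandru and Horv\'ath \cite{AH}
proposed that it has the shape $1/\lambda$. Kov\'acs \cite{K} reproduced the
lowest part of the lattice spectrum with a free gas in $\R^3$ and fitted the
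power $\lambda^{-0.77}$. All these results are numerical or heuristic. We know
of no proof of a divergence, apart from the trivial ones which isolated
instantons and isolated pairs cause when the overlaps have finite range.

Below we prove the divergence for Gaussian overlaps, in all dimensions
$d\le4$ and at every density. For $d\le 3$ we show that the exponent of the
peak is exactly $-1$, and we also treat general overlaps in a generic axial
field.

Let $\omega_+$ (instantons) and $\omega_-$ (anti-instantons) be independent
Poisson processes on $\R^d$, each of intensity $n>0$. Put
$\omega:=\omega_+\cup\omega_-$, and call $\gamma(z):=\pm1$ the type of
$z\in\omega_\pm$. The \emph{profile} is a measurable function
$k:\R^d\to\mathbb C$ with $|k(x)|\le Ce^{-c|x|}$. The Dirac operator $H$ on
$\ell^2(\omega)$ has no matrix elements between points of equal type, and
\begin{equation}\label{H}
  H(x,y)=\overline{H(y,x)}:=\xi_{xy}\,k(x-y),
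  \qquad x\in\omega_+,\ y\in\omega_- .
\end{equation}
We allow two kinds of coefficients $\xi_{xy}$.
\begin{itemize}
\item[(M)] The points carry independent, identically distributed marks
  $\sigma_z$, for instance colour orientations, and
  $\xi_{xy}=u(\sigma_x,\sigma_y)$. Here $u$ is measurable, $|u|\le1$, and
  $u\ne0$ almost everywhere. This includes $\xi_{xy}\equiv1$.
\item[(P)] The $\xi_{xy}$ are independent and uniformly distributed on the
  unit circle.
\end{itemize}
By Lemma~\ref{det} below, $H$ is almost surely essentially self-adjoint on
the finitely supported vectors. With $e_z$ the unit vector at $z$, the
\emph{integrated spectral density} and the \emph{condensate} are
\begin{equation}\label{N}
  N(\lambda):=\E\sum_{z\in\omega\cap[0,1)^d}
  \bigl\langle e_z,\one_{[-\lambda,\lambda]}(H)e_z\bigr\rangle,
  \qquad
  \Sigma(m):=\int_{[0,\infty)}\frac{m\,\dd N(\lambda)}{m^2+\lambda^2}.
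\end{equation}
Restrictions of $H$ to growing cubes converge to $H$ in the strong resolvent
sense. Hence \eqref{N} agrees with the usual definition, in which the volume
is sent to infinity before $m\downarrow0$.

\begin{theorem}\label{four}
  Let $d=4$, $k(x)=e^{-|x|^2/2}$ and $n>0$. Set
  \[
    \delta:=\frac1{4\pi^2n},\qquad
    \delta_*:=\begin{cases}\delta,&\delta\le1,\\
      2\sqrt\delta-1,&\delta>1,\end{cases}
    \qquad
    \kappa_*:=\begin{cases}\delta_*/(2+3\delta_*)&\text{in case \textup{(M)}},\\
      \delta_*/(1+\delta_*)&\text{in case \textup{(P)}}.\end{cases}
  \]
  Then, for every $\kappa\in(0,\kappa_*)$ and all sufficiently small $m>0$,
  \begin{equation}\label{four-eq}
    \Sigma(m)\ge m^{-\kappa}.
  \end{equation}
\end{theorem}

\begin{remark}
  In quenched chiral perturbation theory
  $\delta=\chi_{\mathrm{top}}/(8\pi^2F^4)$, where $F$ is the pion decay
  constant. The free gas has $\chi_{\mathrm{top}}=2n$. A formal
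  linearization of the identity \eqref{ward} below gives the squared
  screening mass $2m\Sigma/n$, that is, $F^2=n$. With this identification,
  which the proof does not use, $\kappa_*$ is Sharpe's exponent in case (P)
  whenever $\delta\le1$.
\end{remark}

\begin{theorem}\label{three}
  Let $d\le3$ and $n>0$, and assume \textup{(M)} or \textup{(P)}.
  \begin{itemize}
  \item[(i)] If $k(x)=e^{-|x|^2/2}$, there is $c>0$ such that, for all
    sufficiently small $\lambda>0$,
    \[
      N(\lambda)\ge c\,|\log\lambda|^{-d/(4-d)} .
    \]
  \item[(ii)] Let $k_0$ be any profile with $|k_0(x)|\le Ce^{-|x|}$. For
    Lebesgue-almost every $a\in\R^d$ with $|a|<1$, the model with profile
    $k_a(x):=k_0(x)e^{-a\cdot x}$ satisfies
    \[
      N(\lambda)\ge|\log\lambda|^{-2d/(4-d)-\varepsilon}
    \]
    for every $\varepsilon>0$ and all sufficiently small $\lambda>0$.
  \end{itemize}
\end{theorem}

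\begin{remark}
  Since $N(m)/2\le m\Sigma(m)\le2n$, in both parts $\Sigma(m)$ is of order
  $1/m$ up to powers of $|\log m|$. The decay rate of $k_0$ only fixes the
  unit of length. Passing from $k_0$ to $k_a$ replaces $H$ by
  $e^{-\gamma a\cdot x}He^{-\gamma a\cdot x}$, so $a$ is a constant axial
  field.
\end{remark}

For the Gaussian and the exponential profile, the divergence is not caused
by exact zero modes.

\begin{corollary}\label{cor}
  If $k$ is Gaussian, or if $d\ge2$ and $k(x)=e^{-|x|-a\cdot x}$ with
  $|a|<1$, then $N(0)=0$. In the situation of Theorem~\ref{four},
  $\limsup_{\lambda\downarrow0}\lambda^{\kappa-1}N(\lambda)=\infty$ for all
  $\kappa\in(0,\kappa_*)$. In the situations of Theorem~\ref{three},
  $\log N(\lambda)/\log\lambda\to0$ as $\lambda\downarrow0$.
\end{corollary}

\begin{remark}
  The results have the following limits. They concern the matrix \eqref{H},
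  not lattice gauge theory. As in \cite{K}, and unlike in \cite{ST}, the zero
  modes are not orthonormalized. We prove no upper bound matching
  \eqref{four-eq}. The overlaps of the classical zero modes at zero
  temperature decay like a power and are not covered. The model of \cite{K}
  is $d=3$, $k_0(x)=e^{-|x|}$, $a=0$. Theorem~\ref{three}(ii) applies to
  almost all small deformations of it, but leaves the value $a=0$ itself
  open.
\end{remark}

\begin{remark}
  The mechanism is of Imry--Ma type \cite{IM}: the local excess of instantons
  is a random source for the logarithm of the local condensate. A
  field-theoretic version for two-dimensional lattices with vacancies is in
  \cite{OPK}. Two devices in Lemmas~\ref{prob} and~\ref{loc} come from the
  lower bounds for the density of states of the Anderson model by Wegner
  \cite{W} and by Hislop and M\"uller \cite{HM}. One is to bias the disorder
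  monotonically in a bounded region, at a controlled cost in probability. The
  other is to decouple a region, so that a volume term in a count of states
  beats a surface term. For the Gaussian profile an exponential weight can be
  traded for a displacement of the points. This is an instance of statistical
  tilt symmetry \cite{SVBO}. The resulting Poisson equation \eqref{ward} has a
  counterpart in random Euclidean matching \cite{CLPS}.
\end{remark}

The proofs use two lemmas in common. Throughout, $m=e^{-t}<1$, and $B_\rho$
is the open ball of radius $\rho$ about the origin. Constants $C,c>0$ may
change from line to line and never depend on $m$. We write
\[
  G:=(m+\ii H)^{-1},\qquad g(z):=G(z,z),\qquad p(z):=m\,g(z).
\]
Since $\gamma H\gamma=-H$, we have $G^*=\gamma G\gamma$, and the compression
of $G$ to the points of one type equals that of the positive operator
$m(m^2+H^2)^{-1}$. In particular,
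\begin{equation}\label{basic}
  0<p(z)\le1,\qquad m\sum_w|G(w,z)|^2=g(z).
\end{equation}
Let $G^z$ be the resolvent of the configuration with $z$ deleted, and put
$v_z:=He_z$.

\begin{lemma}\label{det}
  Suppose that the unit cube at $j\in\mathbb Z^d$ contains
  $O(\log(2+|j|))$ points of $\omega$. Let $H$ be a Hermitian matrix on
  $\omega$ which vanishes between points of equal type and obeys
  $|H(z,w)|\le Ce^{-c|z-w|}$. Then $H$ is essentially self-adjoint on the
  finitely supported vectors, and the following statements hold.
  \begin{itemize}
  \item[(i)] With the supremum over finitely supported $f$ on the points of
    the same type as $z$,
    \begin{equation}\label{var}
      p(z)=\sup_f\bigl\{2\re f(z)-\|f\|^2-m^{-2}\|Hf\|^2\bigr\}.
    \end{equation}
    Thus $p(z)$ increases when points of the same type are added, and
    decreases when points of the other type are added.
  \item[(ii)] For $w\ne z$,
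    \begin{equation}\label{schur}
      1/g(z)=m+\langle v_z,G^zv_z\rangle,\qquad
      G(w,z)=-\ii\,g(z)\,(G^zv_z)(w).
    \end{equation}
  \item[(iii)] Inserting or deleting one point changes the function $p$,
    extended by zero, by exactly $1$ in $\ell^1$-norm.
  \end{itemize}
\end{lemma}

\begin{proof}
  Let $\phi_\rho$ be a $1/\rho$-Lipschitz cutoff which equals $1$ on $B_\rho$
  and $0$ outside $B_{2\rho}$. The Schur test gives
  $\|[H,\phi_\rho]\|=O(\rho^{-1}\log\rho)$. If $H^*f=\pm\ii f$, then
  $\|\phi_\rho f\|\le\|(H\mp\ii)\phi_\rho f\|=\|[H,\phi_\rho]f\|\to0$. So
  $f=0$, and $H$ is essentially self-adjoint.

  Formula \eqref{var} is the variational principle for
  $\langle e_z,(1+m^{-2}H^2)^{-1}e_z\rangle$. A component of $f$ on the other
  type would only lower the expression. Adding points of the same type
  enlarges the set of trial vectors, while adding points of the other type
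  enlarges $\|Hf\|$. Part (ii) is the Schur complement formula, which also
  gives
  \[
    G(w,w)-G^z(w,w)=\frac{G(w,z)G(z,w)}{g(z)}
    =\gamma(w)\gamma(z)\frac{|G(w,z)|^2}{g(z)} .
  \]
  The $\ell^1$-norm in (iii) is therefore $m\sum_w|G(w,z)|^2/g(z)$, where the
  term $w=z$ accounts for $p(z)$. It equals $1$ by \eqref{basic}.
\end{proof}

For measurable $\theta:\R^d\to[0,1]$, let $\PP_\theta$ be the law under which
$\omega_\pm$ are independent Poisson processes of intensities
$n_\pm:=ne^{\pm\theta}$. The growth condition of Lemma~\ref{det} holds
$\PP_\theta$-almost surely. If $\theta$ has compact support, then
\begin{equation}\label{RN}
  \frac{\dd\PP_\theta}{\dd\PP_0}
  =\exp\Bigl(\sum_{z\in\omega}\gamma(z)\theta(z)-\Lambda(\theta)\Bigr),
  \qquad\Lambda(\theta):=2n\int(\cosh\theta-1).
\end{equation}
We denote by $p_\pm^\theta(x)$ and $h_\pm^\theta(x)$ the
$\PP_\theta$-expectations of $p(x)$ and of $-\log g(x)$ after a point of type
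$\pm$ has been inserted at $x$. Inserted points always receive fresh marks or
phases. For constant $\theta$ these functions are constant. We use the Mecke
formula \cite[Theorems 4.1 and 4.4]{LP}: the expectation of a sum over points,
or over pairs of distinct points, is the integral against the intensities of
the expected summand with these points inserted.

\begin{lemma}\label{prob}
  Let $\vartheta\in[0,1]$ be a constant.
  \begin{itemize}
  \item[(i)] Let $H$ be any random matrix as in Lemma~\ref{det}, with
    non-random constants in its decay bound. Then, for $1\le D\le\rho$,
    \begin{equation}\label{surface}
      \E_\vartheta\Bigl|\sum_{z\in\omega\cap B_\rho}\gamma(z)
      \bigl(1-p(z)\bigr)\Bigr|
      \le C\bigl(D\rho^{d-1}+m^{-1}\rho^de^{-cD}\bigr).
    \end{equation}
  \item[(ii)] For the operator \eqref{H},
    \begin{equation}\label{index}
      e^\vartheta p_+^\vartheta-e^{-\vartheta}p_-^\vartheta=2\sinh\vartheta .
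    \end{equation}
    In particular $p_+^0=p_-^0=\bar p:=m\Sigma(m)/(2n)$. For every $\theta$,
    \begin{equation}\label{apriori}
      p_-^\theta\le\bar p,\qquad p_+^\theta\le\bar p+2\|\theta\|_\infty,
      \qquad h_-^\theta-h_+^\theta\ge h_-^0-h_+^0 .
    \end{equation}
  \item[(iii)] If, in addition, $\theta$ has compact support, $q>1$ and
    $q\theta\le1$, then
    \begin{equation}\label{holder}
      p_+^\theta\le e^{\Lambda(q\theta)/q-\Lambda(\theta)}\,
      \bar p^{\,1-1/q}\bigl(\bar p+2q\|\theta\|_\infty\bigr)^{1/q}.
    \end{equation}
  \end{itemize}
\end{lemma}

\begin{proof}
  (i) Delete the points in $B_{\rho+D}\setminus B_\rho$. By
  Lemma~\ref{det}(iii), the sum changes by at most their number. Next delete
  all matrix elements between $B_\rho$ and the exterior of $B_{\rho+D}$. This
  perturbation has expected trace norm at most $C\rho^de^{-cD}$, and it
  changes $mG$ in trace norm by at most $1/m$ times as much. What remains in
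  $B_\rho$ is a finite matrix with off-diagonal blocks $A$ and $A^*$. For this
  matrix the sum vanishes, because $AA^*$ and $A^*A$ have the same non-zero
  eigenvalues.

  (ii) For \eqref{index}, take $D=\sqrt\rho$ in \eqref{surface}, divide by
  $|B_\rho|$ and let $\rho\to\infty$. If $\theta\le\theta'$, a sample of
  $\PP_{\theta'}$ arises from a sample of $\PP_\theta$ by adding instantons
  and deleting anti-instantons. So Lemma~\ref{det}(i) gives the first and the
  third inequality in \eqref{apriori}. With $\vartheta=\|\theta\|_\infty$ it
  also gives
  $p_+^\theta\le p_+^\vartheta=e^{-2\vartheta}p_-^\vartheta+1-e^{-2\vartheta}
  \le\bar p+2\vartheta$.

  (iii) By \eqref{RN} and H\"older's inequality,
  $p_+^\theta\le e^{\Lambda(q\theta)/q-\Lambda(\theta)}
  (p_+^0)^{1-1/q}(p_+^{q\theta})^{1/q}$. Now use \eqref{apriori}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
  We impose an excess of instantons proportional to $|x|^{-2}$ on many
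  scales. If the condensate is small, this charge is not screened, and it
  raises $h_-^\theta-h_+^\theta$ near the origin by a fixed amount per scale.
  The gain exceeds the cost in entropy, which forces the condensate to be
  large.

  \smallskip\noindent
  \textbf{1.}\quad
  For $0<\alpha<2\sqrt\delta$ put $\beta:=\alpha-\alpha^2/(4\delta)$. The
  supremum of $\beta$ is $\delta_*$. We can therefore fix $\alpha$ so that
  $\beta>0$ and
  \begin{equation}\label{choice}
    \kappa<\frac\beta{2+3\beta}\quad\text{in case (M)},\qquad
    \kappa<\frac\beta{1+\beta}\quad\text{in case (P)}.
  \end{equation}
  Suppose that $\Sigma(m)<m^{-\kappa}$ for some $m=e^{-t}$. We show that this
  is impossible if $t$ is large. Exchanging the two types gives a model of the
  same kind with the same $\Sigma$, so we may assume $h_-^0\ge h_+^0$. Set
  \[
    R:=m^{-(1-\kappa)/2},\qquad
    r:=\begin{cases}m^{-(1+\kappa)/4}&\text{in case (M)},\\
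      t^4&\text{in case (P)},\end{cases}
    \qquad\ell:=\log(R/r).
  \]
  Then $\bar p\le CR^{-2}$. Moreover $\ell\ge ct$, since $\kappa<1/3$ in case
  (M) and $\kappa<1$ in case (P).

  Choose a smooth $\theta$ supported in $\{r\le|x|\le R\}$ such that
  $0\le\theta\le\alpha|x|^{-2}$ and $|\nabla\theta|\le C|x|^{-3}$, with
  $\theta(x)=\alpha|x|^{-2}$ for $2r\le|x|\le R/2$. Let $\zeta$ be a smooth
  radial probability density supported in $B_1$, and put
  $\zeta_s:=s^{-4}\zeta(\cdot/s)$ and
  \[
    \chi:=\frac1{4\pi^2|\cdot|^2}*(\zeta_r-\zeta_R).
  \]
  Then $-\Delta\chi=\zeta_r-\zeta_R$. By Newton's theorem, $\chi$ vanishes
  outside $B_R$, and $\chi(x)=(4\pi^2|x|^2)^{-1}+O(R^{-2})$ for $|x|\ge r$.
  Also $|\nabla^j\chi|\le C(r+|x|)^{-2-j}$ for $0\le j\le3$. The unit sphere
  has area $2\pi^2$, so
  \begin{equation}\label{integrals}
    \int\chi\theta=\frac\alpha2\,\ell+O(1),\qquad
    n\int\theta^2=\frac{\alpha^2}{2\delta}\,\ell+O(1),\qquad
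    \int\bigl(\theta^4+|\chi|\theta^3\bigr)=O(1).
  \end{equation}

  \smallskip\noindent
  \textbf{2.}\quad
  For points $z,w$ of opposite types define
  \begin{equation}\label{J}
    J(z,w):=\re\bigl(\ii H(z,w)G(w,z)\bigr)
    =g(z)\re\bigl(\overline{v_z(w)}\,(G^zv_z)(w)\bigr),
  \end{equation}
  where the second form comes from \eqref{schur}. We have
  $|J(z,w)|\le k(z-w)/m$, which justifies the rearrangements and
  differentiations below. From $G^*=\gamma G\gamma$ we get $J(z,w)=J(w,z)$.
  When the point $z$ is moved with its coefficients $\xi$ held fixed, the
  Gaussian profile gives $\nabla_zv_z(w)=-(z-w)v_z(w)$. Hence, by
  \eqref{schur},
  \begin{equation}\label{moments}
    \sum_wJ(z,w)=1-p(z),\qquad
    \sum_w(z-w)J(z,w)=\tfrac12\nabla_z\log g(z).
  \end{equation}
  Define $e(x,y)$ as the error in the trapezoidal rule,
  \[
    \chi(x)-\chi(y)
    =\tfrac12(x-y)\cdot\bigl(\nabla\chi(x)+\nabla\chi(y)\bigr)+e(x,y).
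  \]
  Multiply by $J(x,y)$ and sum over $x\in\omega_+$ and $y\in\omega_-$. By
  \eqref{moments},
  \[
    \sum_{z}\gamma(z)\chi(z)\bigl(1-p(z)\bigr)
    =\frac14\sum_z\gamma(z)\nabla\chi(z)\cdot\nabla_z\log g(z)
    +\sum_{x,y}J(x,y)e(x,y).
  \]
  We take the $\PP_\theta$-expectation, apply the Mecke formula and integrate
  by parts. The result is
  \begin{equation}\label{ward}
    \sum_\pm\pm\int\chi\,n_\pm(1-p_\pm^\theta)
    =\frac14\sum_\pm\pm\int h_\pm^\theta\,\dv(n_\pm\nabla\chi)+\mathcal E,
  \end{equation}
  where $\mathcal E:=\iint n_+(x)n_-(y)\bar J(x,y)e(x,y)\,\dd x\,\dd y$, and
  $\bar J(x,y)$ is the expectation of $J(x,y)$ with both points inserted.

  \smallskip\noindent
  \textbf{3.}\quad
  We claim that $|\mathcal E|\le C$. Taylor's formula gives
  $\int|e(y+w,y)|\,\dd y\le C|w|^3\|\nabla^3\chi\|_1\le C|w|^3/r$ for
  $w\in\R^4$. Thus
  \begin{equation}\label{E}
    |\mathcal E|\le\frac Cr\int|w|^3\sup_y|\bar J(y+w,y)|\,\dd w .
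  \end{equation}

  In case (M) we apply the Cauchy--Schwarz inequality in \eqref{J} to the
  compression of $G^x$ to $\omega_-$, which is positive. Since
  $\langle v_x,G^xv_x\rangle\le1/g(x)$, and $g(x)\le G^y(x,x)$ by
  Lemma~\ref{det}(i), we obtain
  \[
    |J(x,y)|\le k(x-y)\bigl(G^y(x,x)\,G^x(y,y)\bigr)^{1/2}.
  \]
  By \eqref{apriori}, $p_+^\theta\le Cr^{-2}$ and $p_-^\theta\le CR^{-2}$.
  Hence
  \[
    |\bar J(x,y)|\le\frac{k(x-y)}m\bigl(p_+^\theta(x)p_-^\theta(y)\bigr)^{1/2}
    \le\frac{Ck(x-y)}{mrR},
  \]
  and $|\mathcal E|\le C/(mr^2R)=C$.

  In case (P) we regard $U:=-\log g(x)$ as a function of the single complex
  variable $v:=v_x(y)$. By \eqref{schur} it has the form
  $\log(c_0+c_1|v-v_0|^2)$ with $c_0,c_1>0$, and by \eqref{J} we have
  $2J(x,y)=\partial U/\partial\log|v|$. The function $U$ is subharmonic. Its
  mean over circles about $0$ is thus convex and non-decreasing in $\log|v|$,
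  with limiting slope $2$. So the average of $J(x,y)$ over the phase
  $\xi_{xy}$ lies in $[0,1]$. It follows that
  $|\bar J(x,y)|\le\min\{1,e^{t-|x-y|^2/2}\}$, and \eqref{E} gives
  $|\mathcal E|\le Ct^{7/2}/r\le C$.

  \smallskip\noindent
  \textbf{4.}\quad
  Next we show that the imposed charge is not screened:
  \begin{equation}\label{screen}
    \int|\chi|\,\bigl(n_+p_+^\theta+n_-p_-^\theta\bigr)\le C .
  \end{equation}
  For the second term this follows from $p_-^\theta\le CR^{-2}$ and
  $\|\chi\|_1\le CR^2$. For the first, let $0<b\le R$ and
  $\theta_b:=\theta\one_{\{|x|\ge b\}}$. Since $\alpha^2<4\delta$, we can fix
  $q>1$ with
  \[
    \eta:=(q-1)\Bigl(\frac2q-\frac{\alpha^2}{2\delta}\Bigr)>0 .
  \]
  We have $\|\theta_b\|_\infty\le\alpha b^{-2}$ and
  \[
    \frac{\Lambda(q\theta_b)}q-\Lambda(\theta_b)
    \le(q-1)\,n\int\theta_b^2+C
    \le(q-1)\frac{\alpha^2}{2\delta}\log\frac Rb+C .
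  \]
  So \eqref{holder} yields $p_+^{\theta_b}\le Cb^{-2}(b/R)^\eta$.

  Put $Y_s:=\sum_{x\in\omega_+\cap B_s}p(x)$ for $0<s\le R$. A sample of
  $\PP_\theta$ arises from a sample of $\PP_{\theta_b}$ by inserting or
  deleting on average $2n\int_{B_b}\sinh\theta\le Cb^2$ points. By
  Lemma~\ref{det}(iii), each of them changes $Y_s$ by at most $1$. Hence
  \[
    \E_\theta Y_s\le Cb^2+Cs^4b^{-2}(b/R)^\eta .
  \]
  The choice $b=s(s/R)^{\eta/4}\le s$ gives
  $\E_\theta Y_s\le Cs^2(s/R)^{\eta/2}$. As $|\chi|\le C|x|^{-2}$, the first
  term in \eqref{screen} is at most $C\sum_ss^{-2}\E_\theta Y_s$, summed over
  $s=R,R/2,R/4,\dots$. This proves \eqref{screen}.

  \smallskip\noindent
  \textbf{5.}\quad
  By \eqref{integrals} and \eqref{screen}, the left side of \eqref{ward}
  equals $n\alpha\ell+O(1)$. On the right side,
  $\dv(n_\pm\nabla\chi)=n\Delta\chi+O((r+|x|)^{-6})$. From
  $m\le1/g(z)\le m+\|v_z\|^2/m$ we get $|h_\pm^\theta|\le t+C$, so the
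  remainder contributes $O(t/r^2)=O(1)$. Together with Step~3, this gives
  \[
    4\alpha\ell=\int(h_-^\theta-h_+^\theta)(\zeta_r-\zeta_R)+O(1).
  \]
  By \eqref{apriori}, $h_-^\theta-h_+^\theta\ge h_-^0-h_+^0\ge0$. Therefore
  \begin{equation}\label{gain}
    4\alpha\ell\le\sup\,(h_-^\theta-h_+^\theta)+C .
  \end{equation}

  By \eqref{RN} and \eqref{integrals}, the relative entropy of $\PP_\theta$
  with respect to $\PP_0$ is
  \[
    S=2n\int\theta\sinh\theta-\Lambda(\theta)
    =\frac{\alpha^2}{2\delta}\,\ell+O(1).
  \]
  Jensen's inequality gives $\E_\theta\log Z\le\log\E_0Z+S$ for positive
  random variables $Z$. Taking $Z=g(x)$ for an inserted instanton, we find
  \[
    -h_+^\theta\le\log(\bar p/m)+S\le\kappa t+S+C .
  \]
  For an anti-instanton inserted at $y$, \eqref{schur} and the
  Cauchy--Schwarz inequality give $1/g(y)\le(1+X)(m+X')$, where
  \[
    X:=\sum_{x\in\omega_+}k(x-y),\qquad
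    X':=\sum_{x\in\omega_+}k(x-y)\,G^y(x,x).
  \]
  Here $\E_\theta X\le C$ and $\E_0X'\le C\bar p/m$. Taking $Z=m+X'$, we find
  $h_-^\theta\le\kappa t+S+C$ as well. Now \eqref{gain} becomes
  $4\alpha\ell\le2\kappa t+\alpha^2\ell/\delta+C$, that is,
  \[
    2\beta\ell\le\kappa t+C .
  \]
  But $\ell=(1-3\kappa)t/4$ in case (M), and $\ell=(1-\kappa)t/2-4\log t$ in
  case (P). For large $t$ this contradicts \eqref{choice}.
\end{proof}

Below four dimensions a single scale suffices. The next lemma says that low
modes of the unbalanced gas which survive a confining weight also occur in the
neutral gas.

\begin{lemma}\label{loc}
  There is $c>0$, depending only on $d$, $n$ and an upper bound for
  $\|k\|_1$, with the following property. Let $R\ge4$ and
  $\vartheta:=R^{-d/2}$. Suppose that $mR^{3d/2}\le c$ and
  $\int_{|x|\ge R}|k|\le m^2$. Let $\psi_\pm\ge0$ be measurable functions with
  $\psi_+(0)=0$ and $\psi_+\ge2t$ outside $B_R$. Let $p'$ be the supremum in
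  \eqref{var} for an instanton inserted at $0$ and for the Hermitian matrix
  given by
  \begin{equation}\label{weight}
    H'(x,y):=e^{-\psi_+(x)}H(x,y)\,e^{\psi_-(y)},
    \qquad x\in\omega_+,\ y\in\omega_- .
  \end{equation}
  If $\E_\vartheta p'\ge\vartheta/4$, then $\bar p\ge c\vartheta$.
\end{lemma}

\begin{proof}
  Put $\theta:=\vartheta\one_{B_{2R}}$. Couple a sample $\omega$ of
  $\PP_\vartheta$ with a sample $\tilde\omega$ of $\PP_\theta$ so that they
  agree in $B_{2R}$, coefficients included. Insert the instanton at $0$ in
  both. Objects belonging to $\tilde\omega$ carry a tilde.

  In the supremum defining $p'$ we need only trial vectors $f'$ with a
  non-negative value. They satisfy $\|f'\|\le2$ and $\|H'f'\|\le m$. For
  $f:=e^{-\psi_+}f'$ we have $Hf=e^{-\psi_-}H'f'$, so that
  \begin{equation}\label{contract}
    f(0)=f'(0),\qquad\|f\|\le\|f'\|,\qquad\|Hf\|\le\|H'f'\| .
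  \end{equation}
  Moreover $|f|\le2m^2$ outside $B_R$. The vector $\tilde f:=f\one_{B_R}$ is a
  trial vector for $\tilde\omega$, and $\|\tilde H\tilde f\|\le\|Hf\|+mZ$ with
  \[
    Z:=2m\sum_{x\in\omega_+}\ \sum_{y\in\omega_-\cap B_{2R}}|k(x-y)|
    +\frac2m\sum_{x\in\tilde\omega_+\cap B_R}\
    \sum_{y\in\tilde\omega_-\setminus B_{2R}}|k(x-y)| .
  \]
  If $Z\le1$, then $m^{-2}\|\tilde H\tilde f\|^2\le m^{-2}\|H'f'\|^2+3Z$, and
  so $\tilde p(0)\ge p'-3Z$. If $Z>1$, the last inequality holds because
  $p'\le1$. The expectation of $Z$ is at most $CmR^d$. For small $c$ we
  conclude that $p_+^\theta(0)\ge\vartheta/8$.

  Finally, $\Lambda(2\theta)\le C\vartheta^2R^d=C$. So \eqref{holder} with
  $q=2$ gives $\vartheta^2\le C\bar p\,(\bar p+4\vartheta)$, and the claim
  follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
  The function $m\mapsto m\Sigma(m)=2n\bar p$ is non-decreasing, and
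  $m\Sigma(m)\le N(\lambda)+2nm^2/\lambda^2$. We take $m=\lambda^2$. It then
  suffices to prove $\bar p\ge ct^{-d/(4-d)}$ for (i), and
  $\bar p\ge ct^{-2d/(4-d)-\varepsilon}$ for every rational $\varepsilon>0$
  for (ii). By monotonicity it is enough to do so for $t=2^j$ with $j$ large.

  \smallskip\noindent
  \textbf{1.}\quad
  For (i) take $R:=(4dt)^{2/(4-d)}$, $\vartheta:=R^{-d/2}$ and
  $\tau:=e^{\vartheta/(2d)}$, and set
  \[
    \psi_+(x):=\tfrac12(\tau^2-1)|x|^2,\qquad
    \psi_-(y):=\tfrac12(1-\tau^{-2})|y|^2 .
  \]
  Outside $B_R$ we have $\psi_+\ge\vartheta R^2/(2d)=2t$. The conditions of
  Lemma~\ref{loc} on $R$ hold for large $t$, since $R$ grows like a power of
  $t$ and $R^2/t\to\infty$. The matrix \eqref{weight} is
  \[
    H'(x,y)=\xi_{xy}\,e^{-|\tau x-y/\tau|^2/2}.
  \]
  This is the Dirac operator of the dilated processes $\tau\omega_+$ and
  $\tau^{-1}\omega_-$. Under $\PP_\vartheta$ they have intensities
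  $ne^{\pm\vartheta/2}$. Hence \eqref{index} gives
  $\E_\vartheta p'=p_+^{\vartheta/2}\ge1-e^{-\vartheta}\ge\vartheta/4$.
  Lemma~\ref{loc} yields $\bar p\ge c\vartheta$, which proves (i).

  \smallskip\noindent
  \textbf{2.}\quad
  For (ii) fix $\varepsilon>0$ and $0<\rho_1<\rho_2<1$. It suffices to treat
  almost every $a\in B_{\rho_1}$. Put
  \[
    \vartheta:=t^{-2d/(4-d)-\varepsilon},\qquad R:=\vartheta^{-2/d},\qquad
    L:=\frac{R^2}{4t}.
  \]
  Then $R/t\to\infty$, $L/R\to\infty$, and
  \begin{equation}\label{small}
    \frac t{\vartheta L}=4\,t^{-\varepsilon(4-d)/d}.
  \end{equation}
  Let $\phi$ be the convex function equal to $|x|^2/(2L)$ for
  $|x|\le\rho_2L$, and to $\rho_2|x|-\rho_2^2L/2$ otherwise. It is
  $\rho_2$-Lipschitz. So Lemma~\ref{det} and Lemma~\ref{prob}(i) apply, with
  constants independent of $L$, to
  \[
    H'(x,y):=e^{-\phi(x)}\,\xi_{xy}\,k_0(x-y)\,e^{\phi(y)} .
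  \]
  Let $p_\pm'(z)$ be the $\PP_\vartheta$-expectation of $p(z)$ for this
  matrix, with a point of type $\pm$ inserted at $z$. Define
  \[
    \nu(z):=e^\vartheta p_+'(z)-e^{-\vartheta}p_-'(z).
  \]
  We use \eqref{surface} with $\rho=\rho_1L$ and with $D$ a large multiple of
  $t$. Since $L$ grows like a power of $t$, this gives
  \begin{equation}\label{average}
    \int_{B_{\rho_1L}}\bigl(2\sinh\vartheta-\nu(z)\bigr)\,\dd z
    \le CtL^{d-1}.
  \end{equation}

  \smallskip\noindent
  \textbf{3.}\quad
  The integrand in \eqref{average} is non-negative. To see this, let
  $a\in B_{\rho_1}$ and $z:=La$, and put
  \[
    \psi(x):=\phi(x)-\phi(z)-a\cdot(x-z).
  \]
  As $a=\nabla\phi(z)$, convexity gives $\psi\ge0=\psi(z)$. Let $H$ be the
  operator with profile $k_a$. Then $H'$ and $H$ are related by
  \eqref{weight} with $\psi_\pm=\psi$. For an instanton at $z$, the map
  $f'\mapsto e^{-\psi}f'$ turns a trial vector for $H'$ into one for $H$ which
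  is at least as good, as in \eqref{contract}. For an anti-instanton at $z$
  the roles are reversed, because $H'e^{-\psi}f=e^{-\psi}Hf$ for $f$
  supported on $\omega_-$. Thus $p_+'(z)\le p_+^\vartheta$ and
  $p_-'(z)\ge p_-^\vartheta$, where the right sides refer to $k_a$. By
  \eqref{index}, $\nu(z)\le2\sinh\vartheta$.

  \smallskip\noindent
  \textbf{4.}\quad
  By \eqref{average} and Markov's inequality, the set of $a\in B_{\rho_1}$
  with $\nu(La)<\sinh\vartheta$ has measure at most $Ct/(\vartheta L)$. By
  \eqref{small} these bounds are summable over $t=2^j$. The Borel--Cantelli
  lemma shows that, for almost every $a\in B_{\rho_1}$ and all large $j$,
  \[
    p_+'(La)\ge e^{-\vartheta}\sinh\vartheta\ge\vartheta/4 .
  \]
  For large $t$ we have $R\le(\rho_2-\rho_1)L$. Then $\psi=R^2/(2L)=2t$ on the
  sphere $|x-La|=R$, and $\psi\ge2t$ outside it by convexity. Also
  $\int_{|x|\ge R}|k_a|\le m^2$ for large $t$, because $R/t\to\infty$. So
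  Lemma~\ref{loc}, with the origin moved to $La$, applies to the profile
  $k_a$. It gives $\bar p\ge c\vartheta$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
  Suppose that $N(0)>0$. By Lemma~\ref{prob}(ii), both $p_+^0$ and $p_-^0$
  tend to $N(0)/(2n)>0$ as $m\downarrow0$. So with positive probability
  $\ker H$ contains a unit vector $f$ supported on $\omega_+$. By ergodicity
  under translations, this happens almost surely. Insert an anti-instanton at
  a variable position $y$, with fixed coefficients $\xi_x\ne0$,
  $x\in\omega_+$. By \eqref{schur},
  \[
    p(y)\le\frac{m^2}{|V(y)|^2},\qquad
    V(y):=\sum_{x\in\omega_+}\overline{f(x)}\,\xi_x\,k(x-y).
  \]
  For the Gaussian profile, $V$ is real-analytic. It is not identically zero,
  being the convolution of a non-zero tempered measure with a Gaussian. For
  the exponential profile, $V$ is continuous, and it is real-analytic on the
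  connected set $\R^d\setminus\omega_+$. It is not identically zero, since it
  is not differentiable at the points where $f\ne0$. In both cases $V\ne0$
  almost everywhere. Integrating over $y$ in a unit cube and using dominated
  convergence, we get $p_-^0\to0$, a contradiction.

  If $N(\lambda)\le C\lambda^{1-\kappa}$ near zero, then
  $\Sigma(m)\le Cm^{-\kappa}$ by \eqref{N}. This contradicts
  Theorem~\ref{four}, applied with an exponent between $\kappa$ and
  $\kappa_*$. The last assertion follows from Theorem~\ref{three} and
  $N\le2n$.
\end{proof}

\end{document}
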